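\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Aff}{{\mathbb A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A criterion for Calabi--Yau compactifications]{A criterion for the existence of Calabi--Yau compactifications of Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

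\begin{abstract}
We determine which Laurent polynomials in three variables, with reflexive Newton polytope and arbitrary coefficients, admit a log Calabi--Yau compactification. A general fiber of such a polynomial is an open subset of a K3 surface, and a projective compactification exists if and only if all curves in its complement are smooth. We express this in terms of facets and edges of the Newton polytope, and show that the criterion fails for arbitrary polytopes. We also characterize the Laurent polynomials, in any number of variables, that have a compactification with terminal singularities.
\end{abstract}

\maketitle

\section{Introduction}

A mirror of an $n$-dimensional Fano variety is usually found in the form of a Laurent polynomial $f\colon(\CC^*)^n\to\CC$. Mirror Symmetry predicts that the fibers of $f$ are open parts of compact Calabi--Yau varieties. The definition of a toric Landau--Ginzburg model therefore asks for a \emph{Calabi--Yau compactification}: a fiberwise compactification whose total space is smooth and has trivial canonical class. In Hodge-theoretic applications one needs a \emph{log Calabi--Yau compactification}, which is a smooth compact total space over $\PP^1$ with anticanonical fibers.

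Przyjalkowski proved that every Minkowski polynomial in three variables has a log Calabi--Yau compactification \cite[Theorem 1]{Prz17}. These polynomials have reflexive Newton polytopes and very special coefficients; he observed that general coefficients can be treated as well. Doran, Harder, Katzarkov, Ovcharenko, and Przyjalkowski \cite[\S3]{DHKOP23} extended the construction, also in higher dimensions, to polynomials with reflexive Newton polytope whose face polynomials satisfy a weak non-degeneracy condition. Cheltsov and Przyjalkowski \cite{CP18} resolved the mirror pencils of smooth Fano threefolds one by one. Some mirrors with non-reflexive Newton polytopes have no smooth projective log Calabi--Yau compactification \cite{Prz21}. It was understood that existence may depend on the coefficients (see \cite{KP22}), but to our knowledge no necessary and sufficient condition was available.

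We give such a condition. If a general fiber of $f$ is an open subset of a smooth K3 surface, we call the irreducible components of its complement the \emph{curves at infinity} of $f$. Throughout the paper, Newton polytopes are assumed to contain the origin in their interior.

\begin{theorem}[Theorem~\ref{thm:main}]\label{intro:main}
Let $f$ be a Laurent polynomial in three variables whose Newton polytope is reflexive, or is contained in a reflexive polytope. Then a general fiber of $f$ is an open subset of a smooth K3 surface, and $f$ admits a projective log Calabi--Yau compactification if and only if all its curves at infinity are smooth. It admits a possibly non-projective one if and only if all analytic branches of these curves are smooth.
\end{theorem}

For reflexive Newton polytopes, Theorem~\ref{thm:explicit} turns this into a test on the irreducible factors of the facet polynomials. The same theorem decides whether a Calabi--Yau compactification exists, which is a strictly weaker property than having a projective log Calabi--Yau compactification (Example~\ref{ex:cubic}). Here are three consequences.

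\begin{corollary}[Corollaries~\ref{cor:smooth}, \ref{cor:cdv}, and~\ref{cor:mutable}]
Let $\Delta$ be a three-dimensional reflexive polytope, and let $f$ have Newton polytope $\Delta$.
\begin{enumerate}
\item If every irreducible factor of every facet polynomial of $f$ defines a smooth curve in the toric surface of the facet, then $f$ has a projective log Calabi--Yau compactification.
\item All Laurent polynomials with Newton polytope $\Delta$ have Calabi--Yau compactifications if and only if no facet of $\Delta$ has an interior integral point.
\item If the facet polynomials of $f$ are $0$-mutable in the sense of \cite{CFP20}, then $f$ has a Calabi--Yau compactification.
\end{enumerate}
\end{corollary}

As in \cite{Prz17}, we view the fibers of $f$ as an anticanonical pencil on a smooth toric threefold. As in \cite[\S1.9]{CP18}, we first blow up the points at which all members of the pencil are singular. We then resolve the base locus, however singular it is, by one explicit blow up. The result is a factorial terminal threefold whose singularities are those of the hypersurfaces $zu=g(x,y)$, where $g=0$ runs over the singularities of the curves at infinity. Koll\'ar's theorem on flops shows that no other construction can remove them.

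One would like to drop the assumption on the Newton polytope. This can be done, in every dimension, if terminal singularities are allowed.

\begin{theorem}[Theorem~\ref{thm:terminal}]
A Laurent polynomial in $n\geq2$ variables has a projective log Calabi--Yau compactification with $\QQ$-factorial terminal singularities if and only if its general fiber is irreducible and birational to a projective variety with canonical singularities and trivial canonical class, and the dual of its Newton polytope contains a non-zero integral point. Both conditions hold if the Newton polytope is contained in a reflexive one.
\end{theorem}

In Theorem~\ref{intro:main}, however, the assumption cannot be dropped. Without it both implications fail, even for polynomials with K3 fibers and terminal compactifications (Examples~\ref{ex:mutation} and~\ref{ex:threefold}). For arbitrary three-dimensional polytopes we prove only a necessary condition for smoothness (Proposition~\ref{prop:necessary}).

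\medskip

Section~\ref{sec:prelim} contains definitions and the results we quote. Section~\ref{sec:pencils} deals with anticanonical pencils on threefolds. The criterion and its corollaries are proved in Section~\ref{sec:reflexive}, and arbitrary Newton polytopes are discussed in Section~\ref{sec:arbitrary}.

\medskip

{\bf Notation and conventions.}
We work over $\CC$. Let $\TT=(\CC^*)^n$, $n\geq 2$, be a torus with character lattice $N$, let $M$ be the dual lattice, and put
$$
\Omega=\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_n}{x_n}.
$$
The Newton polytope of $f\in\CC[N]$ is $N(f)$. For $Q\subset N_\RR$ we write $f|_Q$ for the sum of the terms of $f$ with exponents in $Q$. Extensions of $f$ to compactifications are also denoted by $f$. Irreducible components are taken with the reduced structure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Toric geometry}
The dual of a polytope $\Delta\subset N_\RR$ is
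$$
\nabla=\{v\in M_\RR\mid\langle v,a\rangle\geq-1\text{ for all }a\in\Delta\}.
$$
If $\Delta$ is reflexive, let $T^\vee$ be the toric variety whose fan consists of the cones over the faces of $\nabla$. We use the following standard facts; see, for instance, \cite{Ba94} and \cite[\S2]{Prz17}.

\begin{itemize}
\item[Fact 1.] The boundary $D$ of $T^\vee$ is an anticanonical Cartier divisor, and $\dv(f)+D\geq0$ if $N(f)\subset\Delta$. A proper face $Q$ of $\Delta$ corresponds to a closed stratum $F_Q\subset T^\vee$, on which $\dv(f)+D$ cuts out $R_{Q,f}=\{f|_Q=0\}$. If $N(f)=\Delta$, then $R_{Q,f}$ contains no torus fixed points. If moreover $\dim Q=2$, then $h^1(\cO_{R_{Q,f}})$ is the number of interior integral points of $Q$.

\item[Fact 2.] For $n=3$ there is a projective toric crepant resolution $\widetilde T^\vee\to T^\vee$. Its boundary components $D_v$ correspond to the integral points $v\in\partial\nabla$. The divisor $D_v$ maps onto $F_Q$, where $Q$ is the face of $\Delta$ on which $v=-1$.

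\item[Fact 3.] The divisorial valuations along which $\Omega$ has a pole are exactly the toric ones, given by primitive vectors $v\in M$. All these poles are simple.
\end{itemize}

\subsection{Compactifications of Laurent polynomials}

\begin{definition}[{cf.~\cite{Prz17}, \cite{Prz21}}]
A \emph{terminal compactification} of $f$ is a projective $\QQ$-factorial variety $Z$ with terminal singularities that contains $\TT$ as an open subset, such that $f$ extends to a morphism $Z\to\PP^1$ and $-K_Z\sim f^*(\infty)$. If $Z$ is smooth, it is a \emph{projective log Calabi--Yau compactification}. Allowing $Z$ to be a smooth proper algebraic space gives the notion of a \emph{Moishezon log Calabi--Yau compactification}. A \emph{Calabi--Yau compactification} is a smooth variety $Y\supset\TT$ with $K_Y\sim0$ such that $f$ extends to a projective morphism $Y\to\Aff^1$.
\end{definition}

\begin{lemma}\label{lem:form}
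Let $W\supset\TT$ be a normal variety on which $f$ extends to a morphism to $\PP^1$. Then the divisor
$$
K(W,f)=\dv(\Omega)+f^*(\infty)
$$
is effective. A component of $f^*(\infty)$ has coefficient zero in $K(W,f)$ if and only if it is the toric valuation of a non-zero integral point of the polytope dual to $N(f)$.
\end{lemma}

\begin{proof}
Along the toric valuation $v$ the function $f$ has a pole of order $-\min_{N(f)}v$. This number is a positive integer, since the origin is interior to $N(f)$, and it equals $1$ exactly when $v$ lies in the dual polytope. Both assertions now follow from Fact 3.
\end{proof}

\begin{lemma}\label{lem:canonical}
Let $N(f)$ lie in a reflexive polytope $\Delta$. Let $V$ be $T^\vee$ or a projective toric crepant resolution of it, with boundary $D$. Then the anticanonical pencil spanned by $D$ and $\dv(f)+D$ has no fixed components. Its general member $S$ is irreducible, has canonical singularities, and $K_S\sim0$. If $n=3$, the minimal resolution of $S$ is a K3 surface.
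\end{lemma}

\begin{proof}
The function $f$ has a simple pole along every component of $D$. Thus $S=\dv(f-\lambda)+D$ is the closure of the smooth hypersurface $\{f=\lambda\}\subset\TT$. It is reduced and Gorenstein, and $\omega_S$ is generated by the residue of $\Omega/(f-\lambda)$.

Let $W\to V$ be a resolution, isomorphic over $\TT$, on which $f$ is a morphism. Its fiber $W_\lambda$ is a resolution of $S$. By Lemma~\ref{lem:form} the form $\Omega$ is regular near $W_\lambda$, so the generator of $\omega_S$ is regular on $W_\lambda$. Hence the conductor of $S$ is trivial, and $S$ is normal with canonical singularities. Finally, $H^i(V,\omega_V)=0$ for $i<n$ and $H^1(V,\cO_V)=0$. Thus $S$ is connected, and $H^1(S,\cO_S)=0$ if $n=3$.
\end{proof}

\subsection{Terminal threefolds}
Let $g(x,y)=0$ be a germ of a reduced singular plane curve. Then $zu=g(x,y)$ is an isolated compound du Val singularity, and so it is terminal \cite{Re83}. It has a small analytic resolution if and only if all branches of the curve are smooth \cite[Theorem 1.1]{Kat91}.

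\begin{theorem}[{\cite[\S4]{Ko89}; see also \cite{Kaw88} and \cite[Chapter 6]{KM98}}]\label{thm:flops}
In each of the following cases the threefolds $X$ and $X'$ are connected by flops and have the same analytic singularities.
\begin{enumerate}
\item They are $\QQ$-factorial and terminal, projective and birational over a smooth curve, and have relatively nef canonical classes.
\item They are bimeromorphic compact analytic threefolds with analytically $\QQ$-factorial terminal singularities and nef canonical classes.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:test}
Let $Z$ be a terminal compactification of a Laurent polynomial $f$ in three variables. Then $f$ admits
\begin{enumerate}
\item a projective log Calabi--Yau compactification if and only if $Z$ is smooth;
\item a Calabi--Yau compactification if and only if $Z\setminus f^{-1}(\infty)$ is smooth;
\item a Moishezon log Calabi--Yau compactification if and only if every singular point of $Z$ has a small analytic resolution.
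\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are sufficient; in (3) one glues the local small resolutions into a Moishezon manifold. Necessity in (1) and (2) is Theorem~\ref{thm:flops}(1), over $\PP^1$ and $\Aff^1$ respectively.

For (3), let $Z''$ be a Moishezon log Calabi--Yau compactification, and let $Z'\to Z$ be a small modification with analytically $\QQ$-factorial terminal singularities, which exists by \cite[\S4]{Kaw88}. Pull back $Z'$ and $Z''$ by a double cover of $\PP^1$ branched at two general points. This gives bimeromorphic threefolds with trivial canonical classes, and creates no new types of singularities. By Theorem~\ref{thm:flops}(2), $Z'$ is smooth.
\end{proof}

\section{Anticanonical pencils}\label{sec:pencils}

In this section pencils have no fixed components. A \emph{fixed singular point} of a pencil is a point at which all its members are singular. At any other base point at most one member is singular.

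\begin{lemma}[{cf.~\cite[\S1.9]{CP18}}]\label{lem:points}
Let $V_0$ be a smooth projective threefold, and let $\cM_0\subset|-K_{V_0}|$ be a pencil whose general member $S_0$ has du Val singularities. After finitely many blow ups of fixed singular points one gets a smooth threefold $V$ with an anticanonical pencil without fixed singular points. Its general member is a crepant partial resolution of $S_0$.
\end{lemma}

\begin{proof}
The surface $S_0$ has multiplicity $2$ at a fixed singular point. Hence the strict transform of the pencil under the blow up of this point is again anticanonical. Its general member is the blow up of a du Val point of $S_0$, so it has du Val singularities and is crepant over $S_0$. The number of exceptional curves of the minimal resolution of a general member drops, so the process stops.
\end{proof}

The next statement is a version of the resolution of the base locus in \cite[\S4]{Prz17} that allows singular base curves. Locally it uses the classical partial resolutions of compound $A_n$ singularities, see \cite{Re83} and \cite{Kat91}.

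\begin{proposition}\label{prop:pencil}
Let $V$ be a projective factorial terminal threefold, and let $\cM\subset|-K_V|$ be a pencil without fixed singular points. Write the cycle of its base scheme as $C_1+\ldots+C_r$, with irreducible and not necessarily distinct curves $C_k$. There is a projective morphism $\pi\colon Z\to V$, isomorphic outside the base locus, with the following properties.
\begin{enumerate}
\item The threefold $Z$ is factorial and terminal, and $\cM$ gives a morphism $Z\to\PP^1$ with anticanonical fibers.
\item The singular points of $Z$ over the base locus correspond bijectively to the pairs $(k,P)$, where $P$ is a singular point of $C_k$.
\item The point $(k,P)$ has equation $zu=g_k(x,y)$, where $g_k=0$ is the germ of $C_k$ at $P$. It lies in the fiber that corresponds to the unique member of $\cM$ singular at $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be a base point. Some member of $\cM$ is smooth at $P$, so $V$ is smooth at $P$ as well. In suitable analytic coordinates $\cM$ is spanned by
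$$
z\qquad\text{and}\qquad g(x,y)+z\,h(x,y,z).
$$
The base scheme has ideal $(z,g)$. We have $g=g_1\cdots g_r$, where $g_k$ is a reduced equation of $C_k$ on the surface $z=0$, and is a unit if $P\notin C_k$.

At the generic point of a base curve the local ring of the base scheme is a quotient of a discrete valuation ring, so it has at most one quotient of any given length. Therefore the base scheme has a unique closed subscheme of pure dimension one, without embedded points, whose cycle is $C_1+\ldots+C_k$. Let $I_k\subset\cO_V$ be its ideal. Near $P$ we have $I_k=(z,g_1\cdots g_k)$. Let $\pi\colon Z\to V$ be the blow up of the product $I_1\cdots I_r$.

Over a neighborhood of $P$ the threefold $Z$ is the closure of the graph of the map to $(\PP^1)^r$ with components $(z:g_1\cdots g_k)$. Put
$$
z_k=\frac{z}{g_1\cdots g_{k-1}}\quad(1\leq k\leq r+1),\qquad u_k=\frac1{z_{k+1}}\quad(1\leq k\leq r).
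$$
For $k\leq r$ let $U_k$ be the open set where $z_k$ and $u_k$ are finite, and let $U_{r+1}$ be the open set where $z_{r+1}$ is finite. A point lies in $U_k$ for the largest $k$ such that $z_k$ is finite at it, so these sets form a cover. On $U_k$ one has
$$
z_j=z_k\,g_j\cdots g_{k-1}\quad(j\leq k),\qquad u_j=u_k\,g_{k+1}\cdots g_j\quad(j\geq k).
$$
Thus $U_{r+1}$ is smooth with coordinates $x,y,z_{r+1}$, and for $k\leq r$ the set $U_k$ is the part of the hypersurface
$$
z_ku_k=g_k(x,y)
$$
lying over our neighborhood. This hypersurface is singular exactly where $z_k=u_k=0$ and $C_k$ is singular. Hence $Z$ is terminal, and we get (2) and the equations in (3).

The parameter of the pencil is $\lambda=(g+zh)/z=u_r+h$. It is regular on $U_1,\ldots,U_r$ and equals $(1+hz_{r+1})/z_{r+1}$ on $U_{r+1}$, so it gives a morphism to $\PP^1$. At the point $(k,P)$ we have $u_r=0$ and $\lambda=h(P)$. The corresponding member $g+z(h-h(P))=0$ is singular at $P$, which proves (3).

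The form
$$
\omega=dx\wedge dy\wedge\frac{dz}{z}=dx\wedge dy\wedge\frac{dz_k}{z_k}
$$
generates the canonical sheaf of $U_k$ for $k\leq r$, and has divisor $-\{z_{r+1}=0\}$ on $U_{r+1}$. In other words, $\dv(\omega)=-\lambda^*(\infty)$. Take a rational $3$-form on $V$ with divisor $-S$, where $S\in\cM$. Near $P$ it is, up to a unit, either $\omega$ or $\omega/(\lambda-\lambda_0)$. So its divisor on $Z$ is minus the fiber corresponding to $S$, and the fibers are anticanonical.

It remains to show that $Z$ is factorial. Since $V$ is factorial, it is enough to check that the exceptional prime divisors are Cartier. The fibers of $\pi$ have dimension at most one, so each of these divisors dominates a base curve $C$. Over a general point of $C$ they are the divisors $E_j=\{z_j=g_j=0\}\subset U_j$, one for every $j$ with $C_j=C$. Define Cartier divisors $A_k$ by $I_k\cO_Z=\cO_Z(-A_k)$, and put $A_0=0$. The coefficient of $E_j$ in $A_k$ is
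$$
\min\big(\ord_{E_j}z,\ \ord_{E_j}(g_1\cdots g_k)\big)=\#\{i\leq\min(j,k)\mid C_i=C_j\}.
$$
These numbers distinguish the $E_j$ lying over $C$, so they are distinct global prime divisors, and
$$
A_k-A_{k-1}=\sum_{j\geq k,\ C_j=C_k}E_j.
$$
By descending induction on $k$, all $E_k$ are Cartier.
\end{proof}

\section{Reflexive Newton polytopes}\label{sec:reflexive}

\begin{theorem}\label{thm:main}
Let $f$ be a Laurent polynomial in three variables such that $N(f)$ is contained in a reflexive polytope. Then a general fiber of $f$ is an open subset of a smooth K3 surface, and the following holds.
\begin{enumerate}
\item The polynomial $f$ has a terminal compactification. The analytic types of its singular points are exactly $zu=g(x,y)$, where $g=0$ runs over the singular germs of the curves at infinity.
\item A projective log Calabi--Yau compactification of $f$ exists if and only if every curve at infinity is smooth.
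\item A Moishezon log Calabi--Yau compactification of $f$ exists if and only if every branch of every curve at infinity is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Delta\supset N(f)$ be reflexive, put $V_0=\widetilde T^\vee$, and let $D$ be its boundary. By Lemma~\ref{lem:canonical} the fibers of $f$ form an anticanonical pencil on $V_0$. Its general member $S_0$ has du Val singularities, and the minimal resolution $F$ of $S_0$ is a K3 surface containing the smooth surface $S_0\cap\TT$.

Apply Lemma~\ref{lem:points} to get a pencil $\cM$ on $V$ with general member $S$, and then apply Proposition~\ref{prop:pencil} to get $Z$. Neither step affects $\TT$, so $Z$ is a terminal compactification of $f$. We have to compare the base curves of $\cM$ with the curves at infinity, using the morphisms $F\to S\to S_0$.

The base curves of $\cM$ have finitely many singular points, and at each of them only one member of $\cM$ is singular. Thus $S$ is smooth at these points, and $F\to S$ is an isomorphism near them. A finite birational morphism of curves is an isomorphism over smooth points. Hence every base curve of $\cM$ is isomorphic to its strict transform on $F$.

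The curves on $F$ that are contracted in $S_0$ are smooth $(-2)$-curves. The other curves at infinity are the strict transforms of the components of $S_0\cap D$, and so are the base curves of $\cM$ that are not contracted in $S_0$. Therefore the singular base curves of $\cM$ are the same as the singular curves at infinity. This gives (1). Assertions (2) and (3) follow from Corollary~\ref{cor:test} and Katz's criterion for small resolutions.
\end{proof}

We now assume that $N(f)=\Delta$ is reflexive and make the criterion explicit. A singularity of a curve $R_{Q,f}$ at the toric boundary may be partly resolved on the K3 surface. The adjacent facet determines how far.

\begin{definition}\label{def:surface}
Let $Q$ and $Q'$ be facets of $\Delta$ with a common edge $e$, and let $P\in R_{Q,f}\cap F_e$. The restriction of $f$ to a line parallel to $e$ is a monomial times a Laurent polynomial in the toric coordinate of $F_e$. So it has a well defined order at $P$, which is infinite if the restriction is zero. Let $e'$ be the set of integral points of $Q'$ at integral distance $1$ from $e$. Put
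$$
k(Q,P)=\min\big(\ord_Pf|_e,\ \ord_Pf|_{e'}\big)
$$
if the edge of $\nabla$ dual to $e$ has integral length $1$, and $k(Q,P)=\ord_Pf|_e$ otherwise.

For every boundary point $P$ of $R_{Q,f}$ blow up the surface $F_Q$ exactly $k(Q,P)$ times, each time at the point over $P$ on the strict transform of the boundary. Denote the resulting surface by $\widehat F_Q$, and the strict transforms of the boundary and of $R_{Q,f}$ by $B_Q$ and $\widehat R_{Q,f}$.
\end{definition}

\begin{theorem}\label{thm:explicit}
A Laurent polynomial $f$ in three variables with reflexive Newton polytope admits
\begin{enumerate}
\item a projective log Calabi--Yau compactification if and only if, for every facet $Q$, all irreducible components of $\widehat R_{Q,f}$ are smooth;
\item a Calabi--Yau compactification if and only if all these components are smooth outside $B_Q$;
\item a Moishezon log Calabi--Yau compactification if and only if all branches of these components are smooth.
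\end{enumerate}
\end{theorem}

\begin{proof}
We follow the blow ups of Lemma~\ref{lem:points} on $V_0=\widetilde T^\vee$. Facts 1 and 2 describe the base curves on a boundary component $D_v$. If $v$ is interior to a facet of $\nabla$, there are none. If $v$ is interior to an edge, they are fibers of $D_v\to F_e$ over non-fixed points, and hence smooth. If $v$ is the vertex dual to a facet $Q$, then $D_v\to F_Q$ is an isomorphism near $R_{Q,f}$, and the base curves are the components of $R_{Q,f}$.

The member at infinity is $D$, so a fixed singular point $P$ lies on a double curve $D_v\cap D_{v'}$. Since $P$ is a base point, it does not lie over a fixed point of $T^\vee$. Thus the segment $[v,v']$ lies on an edge of $\nabla$, dual to some edge $e$ of $\Delta$.

Let $P$ be any base point on such a double curve. Choose monomial coordinates $\chi,y,z$ with $D_v=\{z=0\}$ and $D_{v'}=\{y=0\}$, and put $x=\chi-\chi(P)$. The pencil is spanned by $yz$ and
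$$
G=yzf=a(x)+b(x)y+c(x)z+G_2,\qquad G_2\in(y,z)^2.
$$
Put $m=\ord a=\ord_Pf|_e$. The point $P$ is a fixed singular point if and only if $m\geq2$ and $b(0)=c(0)=0$.

In that case blow it up. The member at infinity becomes the strict transform of $D$, which meets the exceptional plane in two lines. So new base curves are lines, and a new fixed singular point can only be the intersection of the two lines. In the coordinates $x,y/x,z/x$ at this point the pencil has the same form as before, with $(a,b,c)$ replaced by $(a/x^2,b/x,c/x)$. Hence the number of blow ups over $P$ is
$$
j=\min\big(\lfloor m/2\rfloor,\ \ord b,\ \ord c\big).
$$

Suppose that $v$ is the vertex dual to $Q$. The coefficient $c$ collects the terms of $f$ on which $v=0$ and $v'=-1$. If the edge dual to $e$ has length $1$, then $v'$ is dual to $Q'$, and these terms form $f|_{e'}$. Otherwise $v'=-1$ only on $e$, and $c=0$. In both cases
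$$
k(Q,P)=\min(m,\ord c)\geq j.
$$
On $D_v$ our blow ups induce the first $j$ blow ups of Definition~\ref{def:surface}. If $j<k(Q,P)$, then $j=\lfloor m/2\rfloor$ or $j=\ord b$. So after $j$ steps $G|_{z=0}$ has multiplicity at most $1$ at the origin. The strict transform of $R_{Q,f}$ then misses the origin or is smooth there, and the remaining blow ups do not change its singularities.

Thus the singular points of the base curves on $V$ are those of the components of the curves $\widehat R_{Q,f}$. The member at infinity is singular at such a point exactly when the point lies on a double curve, that is, on $B_Q$. Now apply Proposition~\ref{prop:pencil}, Corollary~\ref{cor:test}, and Katz's criterion.
\end{proof}

\begin{corollary}\label{cor:smooth}
Let $N(f)$ be a three-dimensional reflexive polytope. If the irreducible components of all curves $R_{Q,f}$ are smooth, then $f$ has a projective log Calabi--Yau compactification.
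\end{corollary}

The components may have arbitrary genera, multiplicities, and tangencies. For Minkowski polynomials they are smooth rational curves \cite[\S4]{Prz17}, and we recover \cite[Theorem 1]{Prz17}.

\begin{corollary}\label{cor:cdv}
For a three-dimensional reflexive polytope $\Delta$ the following conditions are equivalent.
\begin{enumerate}
\item No facet of $\Delta$ has an interior integral point.
\item Every $f$ with $N(f)=\Delta$ has a projective log Calabi--Yau compactification.
\item Every $f$ with $N(f)=\Delta$ has a Calabi--Yau compactification.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, then $h^1(\cO_{R_{Q,f}})=0$ by Fact 1. So all components of $R_{Q,f}$ have arithmetic genus zero and are smooth. This gives (2), which implies (3).

Suppose that a facet $Q$ has an interior integral point. List the primitive inner normals $n_1,\ldots,n_s$ of the edges of the polygon $Q$, repeating each according to the integral length of its edge, so that $\sum n_i=0$. For general $a_i\in\CC$ the map $t\mapsto\prod(t-a_i)^{n_i}$ extends to a morphism $\varphi\colon\PP^1\to F_Q$. It meets the boundary only at the $a_i$, and transversally. The coordinate of the boundary curve with normal $n$ pulls back to a non-constant function of $t$ that does not involve the $a_i$ with $n_i=n$. Hence the points $\varphi(a_i)$ are distinct.

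It follows that the image of $\varphi$ is a rational curve with Newton polygon $Q$, smooth along the boundary. Its arithmetic genus is positive, so it has a singular point in the open orbit. Choose $f$ with $N(f)=\Delta$ such that $f|_Q$ is its equation. By Theorem~\ref{thm:explicit}(2), condition (3) fails.
\end{proof}

Condition (1) says that the toric Fano threefold with fan polytope $\Delta$ has compound du Val singularities. Przyjalkowski asked whether the Calabi--Yau condition follows from the period and toric conditions \cite[\S4]{Prz17}. For degenerations to such toric threefolds the answer is yes, for every divisor on the Fano threefold.

Corti, Filip, and Petracci \cite{CFP20} introduced $0$-mutable polynomials as conjectural mirrors of smoothings of Gorenstein toric threefold singularities. We need one property, which follows from their recursive definition. Every irreducible component of the zero set of a $0$-mutable polynomial in two variables is the strict transform of $\{1+x=0\}$ under a birational map of the torus that preserves $\omega=dx\wedge dy/xy$ up to sign.

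\begin{corollary}\label{cor:mutable}
Let $N(f)$ be a three-dimensional reflexive polytope. If $f|_Q$ is $0$-mutable for every facet $Q$, then $f$ has a Calabi--Yau compactification.
\end{corollary}

\begin{proof}
Let $X$ be the blow up of $\PP^1\times\PP^1$ at the two points where the curve $\{1+x=0\}$ meets the boundary. The strict transform $C$ of this curve is smooth and disjoint from the polar divisor $B$ of $\omega$. Let $X'$ be obtained from $\widehat F_Q$ by a toric resolution of its singular points, and let $B'$ be the polar divisor of $\omega$ on $X'$. The form $\omega$ has no zeros on either surface. A component $C'$ of $\widehat R_{Q,f}$ is the strict transform of $C$ under a birational map $\psi\colon X\dashrightarrow X'$ preserving $\pm\omega$.

Suppose that $\psi$ is undefined at a point of $X\setminus B$. In the minimal resolution of $\psi$ the last exceptional curve over this point is not contracted in $X'$. But $\omega$ vanishes along it, which is impossible. Thus $\psi$ is regular on $X\setminus B$, and similarly $\psi^{-1}$ is regular on $X'\setminus B'$. The map $\psi^{-1}$ sends $C'\setminus B'$ to $C\subset X\setminus B$, so it is a local isomorphism along $C'\setminus B'$. Hence $C'\setminus B'$ is smooth, and Theorem~\ref{thm:explicit}(2) applies.
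\end{proof}

\begin{example}\label{ex:cubic}
The three conditions in Theorem~\ref{thm:explicit} are different. Let $g(x,y)$ define an irreducible singular plane cubic that avoids the vertices of the coordinate triangle, let $A$ and $B$ be general cubic polynomials, and put
$$
f=\frac{g(x,y)+zA(x,y)+z^2B(x,y)}{xyz}.
$$
Here $T^\vee=\PP^2\times\PP^1$, and all edges of $\nabla$ have length $1$. The polynomial $A$ does not vanish at the boundary points of the cubic $g=0$. Together with Bertini's theorem this shows that all other facet curves are smooth, and that $k(Q,P)=0$ on the facet of $g$.

So $f$ never has a projective log Calabi--Yau compactification. It has a Moishezon one exactly when the singular point of the cubic is a node. It has a Calabi--Yau compactification exactly when this point lies on the coordinate triangle. For instance, $g=(x-1)^3+y^2+y^3$ gives a polynomial that has a Calabi--Yau compactification but no log Calabi--Yau compactification.
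\end{example}

\section{Arbitrary Newton polytopes}\label{sec:arbitrary}

\begin{theorem}\label{thm:terminal}
A Laurent polynomial $f$ in $n\geq2$ variables has a terminal compactification if and only if the following two conditions hold.
\begin{enumerate}
\item A general fiber of $f$ is irreducible and birational to a projective variety with canonical singularities and trivial canonical class.
\item The polytope dual to $N(f)$ contains a non-zero integral point.
\end{enumerate}
Both conditions hold if $N(f)$ is contained in a reflexive polytope.
\end{theorem}

\begin{proof}
Let $Z$ be a terminal compactification. It is rational and has rational singularities, so $H^1(Z,\omega_Z)=0$. Hence its anticanonical fibers are connected, and (1) follows by adjunction. The divisor $K(Z,f)$ is effective and linearly trivial, so it is zero, and Lemma~\ref{lem:form} gives (2).

Conversely, assume (1) and (2). Let $W\supset\TT$ be a smooth projective variety on which $f$ is a morphism. A non-zero integral point $v$ of the dual polytope is primitive, because $\min_{N(f)}v=-1$. For any smooth modification $\mu\colon W'\to W$ we have
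$$
K(W',f)=\mu^*K(W,f)+K_{W'/W},
$$
so all exceptional divisors have positive coefficients in $K(W',f)$. By Lemma~\ref{lem:form} the valuation $v$ is therefore a component of $f^*(\infty)$ on $W$ itself, with coefficient zero in $K(W,f)$. Let $W^\circ$ be the complement of the support of $K(W,f)$. It contains $\TT$ and meets the fiber over infinity. It also meets every other fiber, since $f-\lambda$ is never a monomial.

By (1), a general fiber of $W\to\PP^1$ has a good minimal model. In this situation the minimal model program with scaling over $\PP^1$ terminates with a $\QQ$-factorial terminal variety $Z$ whose canonical class is relatively semiample \cite[Theorem 2.12 and Corollary 2.9]{HX13}. The curves contracted at each step are negative on the transform of $K(W,f)$, so they lie in its support. Thus $W^\circ$ embeds in $Z$, and is disjoint from $K(Z,f)$.

The restriction of $K(Z,f)$ to a general fiber is an effective semiample canonical divisor on a variety of Kodaira dimension zero, so it vanishes. Hence $K(Z,f)$ is vertical and relatively nef. By Zariski's lemma it is a rational combination of whole fibers. Since $W^\circ$ meets every fiber, $K(Z,f)=0$, and $Z$ is a terminal compactification.

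Finally, let $N(f)$ lie in a reflexive polytope $\Delta$. Then (1) is Lemma~\ref{lem:canonical}, and any vertex of $\nabla$ gives (2).
\end{proof}

One obstruction to smoothness persists for all polytopes: irreducible factors of mutations must define smooth curves.

\begin{proposition}\label{prop:necessary}
Let $f=\sum f_j(x,y)z^j$ have a Calabi--Yau compactification. Let $g(x,y)$ be an irreducible Laurent polynomial such that $g^{-j}$ divides $f_j$ for all $j<0$. Then the curve $\{g=0\}\subset(\CC^*)^2$ is smooth.
\end{proposition}

\begin{proof}
The threefold $U=\{zu=g\}\subset(\CC^*)^2\times\Aff^2$ is terminal. It is factorial, since $U\setminus\TT=\{z=0\}$ is a prime principal divisor. The function $f$ is regular on $U$, and $\Omega$ generates $\omega_U$. Embed $U$ in a variety $W$ that is projective over $\Aff^1$ and smooth outside $U$. By Lemma~\ref{lem:form} the canonical divisor $\dv(\Omega)$ of $W$ is effective, and it is disjoint from $U$. As in the previous proof, $U$ embeds in a minimal model of $W$ over $\Aff^1$. This model is smooth by Theorem~\ref{thm:flops}(1). Hence $U$ is smooth, and so is the curve.
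\end{proof}

The next two examples show that neither implication of Theorem~\ref{thm:main}(2) or~(3) extends to all Laurent polynomials in three variables that have terminal compactifications.

\begin{example}\label{ex:mutation}
A curve at infinity can have cusps although a projective log Calabi--Yau compactification exists. The Newton polytope of
$$
f=\frac{y^2+x^3+z^7+1}{xyz}
$$
is reflexive: the vertices of its dual are the basis vectors and $(-14,-21,-6)$. The facet curves are smooth, so $f$ has a projective log Calabi--Yau compactification by Corollary~\ref{cor:smooth}. Put $x=ws^2$, $y=ws^3$, and $t=s(1+w)$. This birational change of variables transforms $f$ into
$$
f'=\frac tz+\frac{(1+w)^5(z^7+1)}{w^2t^5z}.
$$
The origin is interior to $N(f')$, and all exponents of $z$ are at least $-1$. So $f'$ has a terminal compactification by Theorem~\ref{thm:terminal}, and it is smooth by Theorem~\ref{thm:flops}(1).

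General fibers of $f$ and $f'$ lie in the same K3 surface. The function $t$ vanishes on the curve $\{y^2+x^3=0\}$, so this curve is at infinity for $f'$. At the points with $x=y=0$ and $z^7=-1$, the functions $x,y$ are local coordinates on the surface $y^2+x^3+z^7+1=\lambda xyz$. The curve has cusps there.
\end{example}

\begin{example}\label{ex:threefold}
All curves at infinity can be smooth although no log Calabi--Yau compactification exists. Put $q=xy+(z+w)^2$, let $c(x,y,z,w)$ be a general cubic form, and consider
$$
V=\{tq+c=0\}\subset\PP^4.
$$
By Bertini's theorem the only singular point of $V$ is the point $O$ where $x=y=z=w=0$. It is analytically isomorphic to $xy=\alpha^2+\beta^3$, so it is factorial and terminal and has no small resolution. The open set $\{xzwq\neq0\}\subset V$ is a torus: after setting $w=1$ it has coordinates $x,z,q$, with
$$
y=\frac{q-(z+1)^2}{x},\qquad t=-\frac cq.
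$$

For a general quadratic form $h$ on $\PP^4$, the function $f=h/zw$ is a Laurent polynomial in $x,z,q$. The Newton polytope of $h$ contains twice the convex hull of the exponents of $x$, $1/x$, $z^2/x$, $q/x$, and $1/q$. The exponent of $z$ is interior to this doubled hull, so the origin is interior to $N(f)$.

A general member of the pencil spanned by $h$ and $zw$ is a smooth K3 surface. Its curves at infinity are general quadric sections of the four surfaces cut out on $V$ by $x$, $z$, $w$, and $q$. These surfaces are smooth outside $O$: the first three by Bertini's theorem, and the last because it is the cone over the smooth curve $q=c=0$. So all curves at infinity are smooth.

On the other hand, Proposition~\ref{prop:pencil} gives a terminal compactification of $f$ that contains the point $O$. By Corollary~\ref{cor:test} there is no log Calabi--Yau compactification, not even a Moishezon one.
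\end{example}

The point $O$ lies over infinity, so this example does not settle the following.

\begin{question}
Let $f$ be a Laurent polynomial in three variables whose general fiber is the complement of a union of smooth curves in a K3 surface. Does $f$ have a Calabi--Yau compactification?
\end{question}

\end{document}
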